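\documentclass[11pt,a4paper,reqno]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[margin=80pt]{geometry}
\usepackage{hyperref}

\newtheorem{theorem}[subsubsection]{Theorem}
\newtheorem{lemma}[subsubsection]{Lemma}
\newtheorem{prop}[subsubsection]{Proposition}
\newtheorem{corollary}[subsubsection]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[subsubsection]{Remark}
\newtheorem{example}[subsubsection]{Example}
\newtheorem{question}[subsubsection]{Question}
\numberwithin{equation}{section}

\newcommand{\mZ}{\mathbb{Z}}
\newcommand{\mR}{\mathbb{R}}
\newcommand{\bn}{\mathbf{n}}
\newcommand{\ind}{\mathbf{1}}
\newcommand{\tr}{\mathrm{tr}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\eps}{\varepsilon}

\begin{document}
\title{Finite dependence, bounded runs and Dynkin diagrams}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{finitely dependent processes, shifts of finite type, maximal independent sets, Dynkin diagrams, continuants, preprojective algebras}

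\begin{abstract}
We determine the optimal range of dependence for random colourings of the integers with prescribed bounds on the lengths of monochromatic runs. A stationary $k$-dependent process in which no colour $c$ occurs $n_c$ times in a row exists if and only if $\sum_c(1-1/n_c)\ge 1+1/k$, that is, if and only if an associated star-shaped graph is not a Dynkin diagram. The results of Schramm, Holroyd and Liggett on proper colourings correspond to $D_4$ and $\widetilde D_4$. The diagrams $E_8$ and $\widetilde E_8$ show that a stationary $k$-dependent maximal independent set of $\mZ$ exists precisely for $k\ge 6$. Whenever a process exists, we construct a reversible one with full support.
\end{abstract}

\maketitle

\section*{Introduction}

A stationary process $(X_i)_{i\in\mZ}$ is $k$-dependent if $(X_i)_{i\le 0}$ and $(X_i)_{i>k}$ are independent. In 2008, Benjamini, Holroyd and Weiss asked for which $k$ and $q$ such a process can be a proper colouring of $\mZ$ with $q$ colours. Schramm excluded $(k,q)=(1,3)$, see \cite{HSW}, and Holroyd and Liggett completed the answer in \cite{HL1} by constructing examples for $(1,4)$ and $(2,3)$. They deduced that every non-lattice shift of finite type carries a stationary $k$-dependent process for {\em some} $k$. This leaves the problem of finding the least $k$. For shifts without constant sequences, where no block factor of independent variables is available, the answer was to our knowledge known only in the case of proper colourings.

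We solve this problem for all shifts defined by upper bounds on runs. Fix integers $n_1,\ldots,n_q\ge 2$ and forbid $n_c$ consecutive occurrences of the colour $c$. We prove that a stationary $k$-dependent process obeying these constraints exists if and only if
\begin{equation}\label{Star}\tag{$\ast$}
\sum_{c=1}^q\Bigl(1-\frac1{n_c}\Bigr)\;\ge\;1+\frac1k .
\end{equation}
The inequality says that the star with legs of lengths $k-1,n_1-1,\ldots,n_q-1$ is not a Dynkin diagram, so the range of dependence enters in the same way as the bound for one more colour. Besides proper colourings, this class of shifts contains two other standard symmetry breaking tasks from distributed computing, maximal independent sets and weak $2$-colourings, see \cite{Li,NS}. Their optimal ranges are $6$ and $3$. We also find that three colours do suffice for a $1$-dependent process once runs of length two are permitted.

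The colourings of \cite{HL1} come from a recursion which deletes one letter at a time. Deformations of this recursion, again producing proper colourings, were found in \cite{HL2} and by Holroyd, Hutchcroft and Levy in \cite{HHL1}. Levy studied the analogous insertion processes for weighted graphs and shifts of finite type in \cite{Le}, with the outcome that they give essentially no further finitely dependent examples. Our construction extends those of \cite{HL1,HHL1}. The new ingredient is to weight a deletion according to the length of the run in which it occurs, using the Perron--Frobenius eigenvector of the star. For recent work on the existence of finitely dependent processes on other subshifts we refer to \cite{CT}.

The paper is organised as follows. Section~\ref{SecPrel} translates the problem into one about linear functionals on a free algebra and introduces the star.

Section~\ref{SecDynkin} treats the case in which \eqref{Star} fails. Positivity of a continuant forces the algebra defined by the constraints to be finite dimensional. Any process would therefore have a finite dimensional linear representation, and this is ruled out by the trace argument with which Schramm excluded hidden Markov colourings.

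Section~\ref{SecNon} constructs a process whenever \eqref{Star} holds. One formula covers all cases. It also shows that removing a colour $c$ from our $1$-dependent processes, by conditioning, yields $n_c$-dependent ones. For proper $4$-colourings this phenomenon was noticed in~\cite{HL1}.

Section~\ref{SecInst} lists the optimal ranges, works out examples and proves that the same inequality governs long cycles.

\section{Preliminaries}\label{SecPrel}

\subsection{Notation and conventions}

\subsubsection{} Throughout, $k$ and $q$ are positive integers and $\bn=(n_1,\ldots,n_q)$ is a tuple of integers $n_c\ge2$. Words are finite sequences of colours $1,\ldots,q$. We write $|w|$ for the length of a word, $\varnothing$ for the empty word, and $\widehat w_i$ for the result of deleting the $i$-th letter of $w$. A {\bf run} is a maximal block of consecutive equal letters.

A word, or an infinite sequence, is {\bf admissible} if it does not contain $c^{n_c}$ as a block for any colour $c$. A process {\bf of type $\bn$} is a stationary process on $\mZ$ which is almost surely admissible. It has {\bf full support} if every admissible word has positive probability, and is {\bf reversible} if its law is invariant under $i\mapsto -i$.

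\subsubsection{} Let $F=\bigoplus_mF_m$ be the free real algebra on the colours, with the words as a basis. The inadmissible words span a two-sided ideal $I$. We let $z\in F_1$ be the sum of all colours, and $\eps:F\to\mR$ the coefficient of $\varnothing$.

\begin{lemma}\label{LemDict}
The rule $P(w)=\mathbb{P}(X_1\cdots X_{|w|}=w)$ identifies the laws of $k$-dependent processes of type $\bn$ with the linear maps $P:F\to\mR$ such that, for all $u,v\in F$,
\begin{enumerate}
\item[(P1)] $P(\varnothing)=1$, $P(I)=0$ and $P$ is non-negative on words;
\item[(P2)] $P(uz)=P(u)=P(zu)$;
\item[(P3)] $P(uz^kv)=P(u)P(v)$.
\end{enumerate}
\end{lemma}
\begin{proof}
A factor $z$ sums over the value at one site. By Kolmogorov's extension theorem, (P1) and (P2) thus describe the processes of type $\bn$. Condition (P3) is independence of cylinder events on the two sides of $k$ consecutive sites.
\end{proof}

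By iterating (P3), the restrictions of a $k$-dependent process to any two subsets of $\mZ$ at distance greater than $k$ are independent.

\subsection{Quantum integers}

For a real number $t>0$ and $m\in\mZ$, put
$$[m]\;=\;\frac{t^m-t^{-m}}{t-t^{-1}},$$
with $[m]=m$ for $t=1$. For $m>0$ we have $[m]=t^{m-1}+t^{m-3}+\cdots+t^{1-m}>0$. We will use the identities
\begin{gather}
[m+1]+[m-1]=[2][m],\qquad [m+1]-[m-1]=t^m+t^{-m},\label{Q1}\\
[a+b]=t^{-b}[a]+t^{a}[b],\qquad [n-1][j]-[n][j-1]=[n-j].\label{Q2}
\end{gather}

\subsection{Star-shaped graphs}

\subsubsection{} Set $n_0=k$. Let $\Gamma$ be the tree consisting of a centre $o$ and, for each $0\le c\le q$, a leg with vertices $v_{c,1},\ldots,v_{c,n_c-1}$, where $v_{c,j}$ has distance $j$ from $o$. The leg $0$ is empty if $k=1$. We denote by $\delta$ the largest eigenvalue of the adjacency matrix $M$ of $\Gamma$. Recall that a connected graph has $\delta<2$ if and only if it is a Dynkin diagram of type $A$, $D$ or $E$, see \cite{GHJ}.

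\begin{lemma}\label{LemStar}
\begin{enumerate}
\item If \eqref{Star} fails, then $\delta<2$.
\item If \eqref{Star} holds, then there is a unique $t\ge1$ with
\begin{equation}\label{Eqt}
\sum_{c=1}^q\frac{[n_c-1]}{[n_c]}\;=\;\frac{[k+1]}{[k]},
\end{equation}
and it satisfies $t+t^{-1}=\delta$. We have $t=1$ precisely when \eqref{Star} is an equality.
\end{enumerate}
\end{lemma}
\begin{proof}
For $t\ge 1$, consider the positive vector $\nu$ with $\nu(o)=1$ and $\nu(v_{c,j})=[n_c-j]/[n_c]$. By \eqref{Q1}, the vector $M\nu-[2]\nu$ vanishes away from $o$, and its value at $o$ is the left-hand side of \eqref{Eqt} minus the right-hand side.

If \eqref{Star} fails, this value is negative for $t=1$. Pairing $M\nu-2\nu$ with a positive eigenvector of $M$ gives $\delta<2$. If \eqref{Star} holds, the value is non-negative for $t=1$ and tends to $-\infty$ as $t\to\infty$, so it vanishes for some $t\ge1$. For any such $t$ the vector $\nu$ is a positive eigenvector. Hence $[2]=\delta$, which determines $t$.
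\end{proof}

\section{Dynkin case}\label{SecDynkin}

The aim of this section is the following result.

\subsection{The obstruction}

\begin{theorem}\label{ThmNo}
If \eqref{Star} fails, then there is no $k$-dependent process of type $\bn$.
\end{theorem}

Let $J$ be the two-sided ideal of $F$ generated by $I$ and $z^k$. The theorem is the combination of the next two propositions.

\begin{prop}\label{PropTrace}
If there is a $k$-dependent process of type $\bn$, then $F/J$ is infinite dimensional.
\end{prop}

\begin{prop}\label{PropFin}
If \eqref{Star} fails, then $F/J$ is finite dimensional.
\end{prop}

The comparison of traces in the following proof is due to Schramm, who applied it to functions of finite state Markov chains, see \cite{HL1}.

\begin{proof}[Proof of Proposition~\ref{PropTrace}]
Take $P$ as in Lemma~\ref{LemDict}. Then
$$N\;=\;\{v\in F\mid P(uv)=0\text{ for all }u\in F\}$$
is a left ideal. Write $\bar v$ for the image of $v$ in the $F$-module $H=F/N$, and $\psi\ne0$ for the image of $\varnothing$. Since $I\subset N$, every colour acts nilpotently on $H$. Conditions (P2) and (P3) give
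\begin{equation}\label{EqH}
z\psi=\psi\qquad\text{and}\qquad z^k\bar v=P(v)\psi\quad\text{for all }v\in F.
\end{equation}

Suppose that $F/J$ is finite dimensional. As $J$ is homogeneous, it contains all words of length at least $m$, for some $m$. Modulo $I$, such a word $w$ is a linear combination of elements $uz^kv$, for words $u,v$ with $|u|+k+|v|=|w|$. By \eqref{EqH}, the image of $uz^kv$ in $H$ is $P(v)\bar u$, and $u$ is shorter than $w$. Thus $H$ is spanned by the images of the words of length less than $m$, and is finite dimensional.

By \eqref{EqH}, the operator $z$ fixes $\psi$ and is nilpotent on $H/\mR\psi$, so $\tr_H(z)=1$. But $z$ is the sum of the colours, each of which has trace zero. This is a contradiction.
\end{proof}

\begin{remark}
Proposition~\ref{PropFin} is not new. It follows from the finite dimensionality of preprojective algebras of Dynkin type, which goes back to Gelfand and Ponomarev \cite{GP}. We include a short proof. It uses the path model for the Temperley--Lieb relations from \cite{GHJ} and a positivity argument of the kind introduced by Jones in \cite{Jo}. The connection between these relations and preprojective algebras is developed in \cite{MOV}.
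\end{remark}

\subsection{Walks and continuants}

\subsubsection{} Fix a positive vector $\mu$ on the vertices of $\Gamma$ with $M\mu=\delta\mu$. Let $E_m$ be the Euclidean space with orthonormal basis the walks $(v_0,\ldots,v_m)$ in $\Gamma$. For $0\le i\le m$, define $C_i:E_m\to E_{m+2}$ by
$$C_i(v_0,\ldots,v_m)\;=\;\sum_{w\sim v_i}\sqrt{\frac{\mu(w)}{\mu(v_i)}}\;(v_0,\ldots,v_i,w,v_i,v_{i+1},\ldots,v_m).$$
The adjoint $C_i^\ast$ sends $(u_0,\ldots,u_{m+2})$ to zero unless $u_i=u_{i+2}$. In that case it removes the entries $u_{i+1},u_{i+2}$ and multiplies by $\sqrt{\mu(u_{i+1})/\mu(u_i)}$. Consequently, on $E_m$ we have
\begin{equation}\label{EqTL}
C_i^\ast C_i=\delta\,\id,\qquad C_i^\ast C_{i+1}=\id,\qquad C_i^\ast C_j=C_{j-2}C_i^\ast\quad\text{for }j\ge i+2.
\end{equation}
Let $V_m\subset E_m$ be the intersection of the kernels of $C_i^\ast:E_m\to E_{m-2}$, for $0\le i\le m-2$.

\begin{lemma}\label{LemVan}
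If $\delta<2\cos\bigl(\frac{\pi}{m+2}\bigr)$, then $V_m=0$.
\end{lemma}
\begin{proof}
Let $\xi\in V_m$ be a unit vector. By \eqref{EqTL}, the Gram matrix of $C_0\xi,\ldots,C_m\xi$ is the continuant matrix of size $m+1$, with $\delta$ on the diagonal, $1$ on the two adjacent diagonals and $0$ elsewhere. Its eigenvalues are $\delta+2\cos(j\pi/(m+2))$, for $1\le j\le m+1$. A Gram matrix is positive semi-definite, so $j=m+1$ gives $\delta\ge2\cos(\pi/(m+2))$.
\end{proof}

\subsection{Proof of Proposition~\ref{PropFin}}

By Lemmas~\ref{LemStar}(1) and~\ref{LemVan}, we can choose $m\ge 1$ with $V_{2m}=0$. It suffices to show that $F_m\subset J$. We therefore take a linear map $\phi:F_m\to\mR$ which vanishes on $J\cap F_m$ and prove that it is zero.

For $1\le c\le q$, write $x_c\in F_1$ for the colour $c$, and put $x_0=-z$. Then
$$x_0+x_1+\cdots+x_q=0,\qquad\text{and}\qquad x_c^{n_c}\in J\quad\text{for }0\le c\le q.$$
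Working outwards from the centre, attach non-zero numbers $\tau$ to the edges of $\Gamma$ by the rules
\begin{equation}\label{Eqtau}
\sqrt{\mu(w)}\,\tau(ow)=\sqrt{\mu(o)},\qquad \sqrt{\mu(u)}\,\tau(uv)+\sqrt{\mu(w)}\,\tau(vw)=0,
\end{equation}
where in the first equation $w$ is a neighbour of $o$, and in the second $v\neq o$ is a vertex with two neighbours $u,w$.

A walk $p$ of length $2l$ from $o$ to $o$ takes $l$ steps away from the centre. Let $\tau(p)$ be the product of the values of $\tau$ on these steps. Let $\omega(p)\in F_l$ be the product, in the order of the walk, of one factor $x_c$ for each of these steps, where $c$ is the leg in which the step lies. Set
$$\xi\;=\;\sum_p\tau(p)\,\phi(\omega(p))\,p\;\in\;E_{2m},$$
with $p$ running over the walks of length $2m$ from $o$ to $o$.

We claim that $\xi\in V_{2m}$. We need $\langle\xi,C_ip\rangle=0$ for every walk $p$ of length $2m-2$, and may assume that $p$ starts and ends in $o$. Let $v$ be the position of $p$ at time $i$, and write $\omega(p)=\omega'\omega''$, where $\omega'$ comes from the first $i$ steps. Inserting a detour from $v$ to $w$ and back adds one outward step, along the edge $vw$. If $c(vw)$ denotes the leg of this edge, we find
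$$\langle\xi,C_ip\rangle\;=\;\tau(p)\sum_{w\sim v}\sqrt{\frac{\mu(w)}{\mu(v)}}\;\tau(vw)\,\phi\bigl(\omega'x_{c(vw)}\omega''\bigr).$$
There are three cases.
\begin{enumerate}
\item If $v=o$, then by \eqref{Eqtau} the sum is $\phi(\omega'y\omega'')$, where $y$ is the sum of the $x_c$ over the non-empty legs. For $k>1$ we have $y=0$, and for $k=1$ we have $y=z\in J$.
\item If $v\ne o$ has two neighbours, then the two terms cancel by \eqref{Eqtau}.
\item If $v$ is the end of leg $c$, then since its last visit to $o$ the walk has taken at least $n_c-1$ outward steps, all in that leg. So $\omega'$ ends in $x_c^{n_c-1}$, and $\omega'x_c\in J$.
\end{enumerate}
In each case the sum vanishes, which proves the claim.

It follows that $\xi=0$, so $\phi(\omega(p))=0$ for all walks $p$ of length $2m$ from $o$ to $o$. Every word $c_1\cdots c_m$ is of the form $\omega(p)$, for $p=(o,v_{c_1,1},o,\ldots,o,v_{c_m,1},o)$. Hence $\phi=0$.\qed

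\begin{remark}
\begin{enumerate}
\item The non-negativity in (P1) played no role. Theorem~\ref{ThmNo} therefore also excludes solutions with signed cylinder probabilities.
\item The laws of all stationary $k$-dependent processes with $q$ colours form a weakly compact set. So, if \eqref{Star} fails, the probability that a forbidden block $c^{n_c}$ starts at a given site is bounded away from zero on this set.
\end{enumerate}
\end{remark}

\section{Non-Dynkin case}\label{SecNon}

In this section we assume \eqref{Star}, and quantum integers are taken at the solution $t\ge1$ of~\eqref{Eqt}.

\subsection{The processes}

\subsubsection{} We define $P$ on words by $P(\varnothing)=1$ and, for $|w|=m>0$,
\begin{equation}\label{EqRec}
P(w)\;=\;\frac{[k]}{[m+k]}\;\sum_{w=uc^jv}t^{|u|-|v|}\;\frac{[n_c-j]}{[n_c]}\;P(uc^{j-1}v).
\end{equation}
The sum has one term for each run $c^j$ of $w$. We extend $P$ linearly to $F$. The following theorem will be proved in Section~\ref{SecProofs}.

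\begin{theorem}\label{ThmYes}
The map $P$ is the law of a $k$-dependent process of type $\bn$. This process has full support, is reversible, and is invariant under the permutations of the colours which preserve~$\bn$.
\end{theorem}

\begin{remark}
If all $n_c$ equal $2$, then \eqref{EqRec} is the recursion for the Mallows colourings of \cite{HHL1}, and for $t=1$ it is the recursion of \cite{HL1}.
\end{remark}

\begin{corollary}\label{CorCond}
Assume that $k\ge2$. Let $X$ be the $1$-dependent process of type $(n_1,\ldots,n_q,k)$ and $Y$ the $k$-dependent process of type $(n_1,\ldots,n_q)$ from Theorem~\ref{ThmYes}. The law of $(Y_1,\ldots,Y_m)$ is the law of $(X_1,\ldots,X_m)$ conditioned on the absence of the colour $q+1$.
\end{corollary}
\begin{proof}
Both sets of data define the same graph $\Gamma$. By Lemma~\ref{LemStar}, they both satisfy \eqref{Star} and have the same parameter $t$. On words without the colour $q+1$, the two recursions thus differ only by a factor depending on the length.
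\end{proof}

\subsection{Deletion operators}

\subsubsection{} Put $a(c)=[n_c-1]/[n_c]$ and $\sigma=\sum_{c=1}^qa(c)$, so that \eqref{Eqt} reads $\sigma[k]=[k+1]$. For $s\in\{t,t^{-1}\}$, define a linear map $D_s:F\to F$ by $D_s(\varnothing)=0$ and, for $w=w_1\cdots w_m$,
\begin{equation}\label{EqD}
D_s(w)\;=\;\sum_{i=1}^ms^{2i-1-m}\,a(w_i)\,\widehat w_i\;-\;\sum_{i=1}^{m-1}s^{2i-m}\,\ind_{w_i=w_{i+1}}\,\widehat w_i.
\end{equation}
The first sum has a term for each letter of $w$, which deletes that letter. The second has a term for each {\bf bond}, by which we mean a pair of adjacent letters, and merges the two letters if they are equal. We call the exponent of $s$ the {\bf coordinate} of the letter or bond.

\begin{lemma}\label{LemD}
Write $D=D_t$.
\begin{enumerate}
\item For every word $w$, with the sum taken over its runs,
$$D(w)\;=\;\sum_{w=uc^jv}t^{|u|-|v|}\,\frac{[n_c-j]}{[n_c]}\;uc^{j-1}v.$$
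\item For words $u,v$ of lengths $l,r$ and for $j\ge1$,
\begin{align*}
D(uz^jv)\;=\;&\;t^{-j-r}\bigl(D(u)z^jv+\eps(u)z^{j-1}v\bigr)\;+\;t^{l+j}\bigl(uz^jD(v)+\eps(v)uz^{j-1}\bigr)\\
&+\;t^{l-r}\bigl(\sigma[j]-[j+1]\bigr)\,uz^{j-1}v.
\end{align*}
\end{enumerate}
\end{lemma}
\begin{proof}
Consider a block of $j$ letters, with $l$ letters to its left and $r$ to its right. The powers of $t$ attached to its letters add up to $t^{l-r}[j]$, and those attached to its $j-1$ internal bonds add up to $t^{l-r}[j-1]$. If the block is a run $c^j$, then all the corresponding terms in \eqref{EqD} are multiples of the same word, and $a(c)[j]-[j-1]=[n_c-j]/[n_c]$ by \eqref{Q2}. Bonds between different runs contribute nothing. This proves (1).

For (2), we expand $z^j$ as the sum of all words of length $j$. The letters and bonds inside $u$ contribute $t^{-j-r}D(u)z^jv$, and those inside $v$ contribute $t^{l+j}uz^jD(v)$. Each remaining letter or bond contributes a multiple of $uz^{j-1}v$. Indeed, deleting a letter of the middle block and summing over its colour gives a factor $\sigma$. At a bond which involves a letter of the middle block, exactly one colour of that letter matches the other letter of the bond.

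The middle block thus contributes the coefficient $t^{l-r}(\sigma[j]-[j-1])$. The bond on its left contributes $-t^{l-r-j}$ if $l>0$, and the bond on its right contributes $-t^{l-r+j}$ if $r>0$. By \eqref{Q1}, these three numbers add up to $t^{l-r}(\sigma[j]-[j+1])$. The terms with $\eps$ compensate for a missing bond when $l=0$ or $r=0$.
\end{proof}

\begin{lemma}\label{LemComm}
The operators $D_t$ and $D_{t^{-1}}$ commute.
\end{lemma}
\begin{proof}
We show that $D_{s^{-1}}D_s(w)$ is unchanged when $s$ is replaced by $s^{-1}$. It is a sum over pairs of successive operations. Suppose that the first operation has coordinate $x$. Afterwards, a letter or bond of coordinate $y\le x-2$ has coordinate $y+1$, and one of coordinate $y\ge x+2$ has coordinate $y-1$. The only other possible place for the second operation is the bond created by a deletion, or the letter created by a merge. This has coordinate $x$, so the resulting term carries the factor $s^xs^{-x}=1$.

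The other terms come in pairs, indexed by two letters or bonds of $w$ with coordinates $x$ and $y\ge x+2$. The two operations can be performed in either order, and give the same word and the same coefficient apart from the power of $s$. This includes the case of two consecutive bonds, where both orders require three equal letters and replace them by one. The two powers of $s$ add up to
$$s^xs^{-(y-1)}+s^ys^{-(x+1)}\;=\;s^{x-y+1}+s^{-(x-y+1)},$$
which is invariant under $s\mapsto s^{-1}$.
\end{proof}

\subsection{Proof of Theorem~\ref{ThmYes}}\label{SecProofs}

Set $\lambda_m=[m+k]/[k]$ and $D=D_t$. By Lemma~\ref{LemD}(1), the definition of $P$ is equivalent to
\begin{equation}\label{EqEig}
P(D(w))+\eps(w)\;=\;\lambda_m\,P(w),\qquad\text{for all }w\in F_m\text{ and }m\ge0.
\end{equation}
We verify the conditions in Lemma~\ref{LemDict}, each by induction on length.

We start with (P1). Assume that $w$ has a run $c^j$ with $j\ge n_c$. Shortening any other run leaves an inadmissible word. So does shortening this run, unless $j=n_c$, and in that case the coefficient in \eqref{EqRec} is zero. Hence $P(w)=0$. If $w\neq\varnothing$ is admissible, then all coefficients in \eqref{EqRec} are positive, and shortening the first run leaves an admissible word. Hence $P(w)>0$. This proves (P1) and full support.

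For (P2), let $u$ be a word of length $l$. Lemma~\ref{LemD}(2), with $j=1$ and one of the two words empty, gives
\begin{align*}
D(uz)&=t^{-1}\bigl(D(u)z+\eps(u)\varnothing\bigr)+t^{l}(\sigma-t^{-1})\,u,\\
D(zu)&=t\,\bigl(zD(u)+\eps(u)\varnothing\bigr)+t^{-l}(\sigma-t)\,u.
\end{align*}
By \eqref{Q2} and \eqref{Eqt}, we have $\sigma-t^{\mp1}=t^{\pm k}/[k]$. The induction hypothesis gives $P(D(u)z)=P(D(u))=P(zD(u))$. Applying $P$ and using \eqref{EqEig}, we obtain
$$\lambda_{l+1}P(uz)=\frac{t^{-1}[l+k]+t^{l+k}}{[k]}\,P(u),\qquad \lambda_{l+1}P(zu)=\frac{t\,[l+k]+t^{-l-k}}{[k]}\,P(u).$$
Both fractions equal $\lambda_{l+1}$ by \eqref{Q2}.

For (P3), let $u,v$ be words of lengths $l,r$, and apply Lemma~\ref{LemD}(2) with $j=k$. The last term vanishes, by the choice of $t$. By (P2) and induction on $l+r$,
$$P\bigl(D(u)z^kv+\eps(u)z^{k-1}v\bigr)\;=\;\bigl(P(D(u))+\eps(u)\bigr)P(v)\;=\;\lambda_l\,P(u)P(v).$$
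In the same way, $P$ takes the value $\lambda_rP(u)P(v)$ on the second bracket. Note that for $l=r=0$ no induction hypothesis is used, since $D(\varnothing)=0$. Thus
$$\lambda_{l+k+r}\,P(uz^kv)\;=\;\frac{t^{-(r+k)}[l+k]+t^{l+k}[r+k]}{[k]}\;P(u)P(v),$$
and the fraction equals $\lambda_{l+k+r}$ by \eqref{Q2}.

Invariance under permutations is clear from \eqref{EqRec}. It remains to prove reversibility. For $w\in F_m$ we have $P(w)=\eps(D_t^m(w))/(\lambda_1\cdots\lambda_m)$, and reversal of words interchanges $D_t$ and $D_{t^{-1}}$. So we need $D_{t^{-1}}^m=D_t^m$ on $F_m$. This holds for $m=1$. By induction and Lemma~\ref{LemComm}, on $F_m$ we then have
$$D_{t^{-1}}^{m}\;=\;D_t^{m-1}D_{t^{-1}}\;=\;D_{t^{-1}}D_t^{m-1}\;=\;D_t^m,$$
where the last step is the case $m=1$.\qed

\section{Classification and examples}\label{SecInst}

\subsection{The optimal range}

Theorems~\ref{ThmNo} and~\ref{ThmYes}, together with Lemma~\ref{LemStar}, give our main result.

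\begin{theorem}\label{ThmMain}
The following conditions on $\bn$ and $k$ are equivalent:
\begin{enumerate}
\item there is a $k$-dependent process of type $\bn$;
\item there is a reversible $k$-dependent process of type $\bn$ with full support;
\item $\sum_{c=1}^q(1-1/n_c)\ge1+1/k$;
\item the graph $\Gamma$ is not a Dynkin diagram.
\end{enumerate}
\end{theorem}

\begin{example}
There is no finitely dependent process for $q=1$ or for $\bn=(2,2)$. In all other cases, with $n_1\le\cdots\le n_q$, the least possible $k$ is as follows.
$$
\begin{array}{l|c}
\bn&k\\ \hline\hline
(2,3)&6\\
(2,4),\ (2,5)&4\\
(2,n)\text{ with }n\ge6;\quad(3,3),\ (3,4),\ (3,5)&3\\
\text{all other pairs}&2\\ \hline
(2,2,n)\text{ with }n\ge 2;\quad(2,3,3),\ (2,3,4),\ (2,3,5)&2\\
\text{all other triples, and all }\bn\text{ with }q\ge4&1
\end{array}
$$
\end{example}

The indicator functions of the maximal independent sets of $\mZ$ are the sequences which avoid $11$ and $000$, so they are of type $(2,3)$. A weak $2$-colouring is a $2$-colouring in which every site has a neighbour of the other colour, so it is of type $(3,3)$.

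\begin{corollary}\label{CorMIS}
\begin{enumerate}
\item A stationary $k$-dependent maximal independent set of $\mZ$ exists if and only if $k\ge6$.
\item A stationary $k$-dependent weak $2$-colouring of $\mZ$ exists if and only if $k\ge3$.
\item A stationary $k$-dependent independent set of $\mZ$ with gaps bounded by a constant exists if and only if $k\ge3$.
\item There is a stationary $1$-dependent process with three colours in which no three consecutive values are equal.
\end{enumerate}
\end{corollary}

\subsection{Affine diagrams}

\subsubsection{}\label{Affine} Condition \eqref{Star} can be written as $\sum_{c=0}^q(1-1/n_c)\ge2$. It is an equality in eleven cases, which we list in the form $(\bn;k)$.
$$
\begin{array}{c|l}
\widetilde D_4&(2,2,2,2;1),\ (2,2,2;2)\\
\widetilde E_6&(3,3,3;1),\ (3,3;3)\\
\widetilde E_7&(2,4,4;1),\ (4,4;2),\ (2,4;4)\\
\widetilde E_8&(2,3,6;1),\ (3,6;2),\ (2,6;3),\ (2,3;6)
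\end{array}
$$
Every solution of \eqref{Star} can be reduced to one of these by discarding colours and lowering $k$ and the $n_c$. Indeed, a star which is not a Dynkin diagram contains one of the four affine diagrams, with the same centre. In the affine cases $t=1$, and \eqref{EqRec} becomes
$$(m+k)\,P(w)\;=\;k\sum_{w=uc^jv}\Bigl(1-\frac j{n_c}\Bigr)P(uc^{j-1}v).$$

\begin{example}
\begin{enumerate}
\item For $(3,3,3;1)$ we find $P(1)=1/3$, $P(11)=1/27$, $P(12)=4/27$ and $P(121)=1/18$. In accordance with $1$-dependence, $P(121)+P(131)=1/9$.
\item For maximal independent sets, written with the letters $1$ and $0$, the value $(m+6)P(w)$ is the sum over all ways of shortening a run, with weights $3$, $4$ and $2$ for the runs $1$, $0$ and $00$. These are the entries of the null root of $\widetilde E_8$ on its two short legs. We get $P(1)=3/7$, $P(101)=2/7$ and $P(1001)=1/7$.
\end{enumerate}
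\end{example}

\begin{remark}
In seven of the eleven cases, existence alone also follows from the two colourings of \cite{HL1}. The ascents of a $k$-dependent proper $r$-colouring form a $(k+1)$-dependent process of type $(r,r)$, and its local maxima form a $(k+2)$-dependent process of type $(2,2r-2)$. Selecting sites greedily, in the order of the colours of a $2$-dependent proper $3$-colouring, gives a $6$-dependent maximal independent set. Theorem~\ref{ThmNo} shows that the resulting ranges are optimal. We know of no earlier construction for $(3,3,3;1)$, $(2,4,4;1)$, $(2,3,6;1)$ or $(3,6;2)$.
\end{remark}

\subsection{Cycles}

A word $w$ of length $m$ is {\bf cyclically admissible} if the periodic sequence $\cdots www\cdots$ is admissible. By a process of type $\bn$ on the $m$-cycle we mean a rotation invariant law on such words. It is $k$-dependent if its restrictions to any two sets at cyclic distance greater than $k$ are independent. For proper colourings, such processes were constructed in \cite{HHL2}, also by a cyclic version of the recursion on $\mZ$.

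\begin{theorem}\label{ThmCyc}
If \eqref{Star} holds, then there is a $k$-dependent process of type $\bn$ on the $m$-cycle for every $m>k$. If \eqref{Star} fails, then there is one for only finitely many $m$.
\end{theorem}
\begin{proof}
The periodic extension of a $k$-dependent process on the $m$-cycle satisfies (P1) and (P2), and satisfies (P3) for words with $|u|+|v|+2k\le m$. If there were such processes for infinitely many $m$, a subsequential limit would satisfy all three conditions. So the second statement follows from Theorem~\ref{ThmNo}.

For the first statement, by \ref{Affine} we may assume that $t=1$ and $k\sigma=k+1$. For all $m\ge m_0:=\max(k,2)$, we construct a rotation invariant linear map $T_m:F_m\to\mR$ which is non-negative on words, vanishes on the words that are not cyclically admissible, and satisfies
\begin{equation}\label{EqT}
T_m(z^kv)\;=\;P(v),\qquad\text{for all }v\in F_{m-k}.
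\end{equation}
This is enough. Firstly, \eqref{EqT} gives total mass $1$. Secondly, two non-empty sets at cyclic distance greater than $k$ both avoid some arc of $k$ sites. The complement of this arc has law $P$, so the two restrictions are independent by Theorem~\ref{ThmYes}.

If $k\ge2$, let $T_k$ be the uniform law on the rotations of one cyclically admissible word of length $k$. By the list in \ref{Affine}, we can take $1212\cdots12$ if $k$ is even and $122$ if $k=3$. If $k=1$, then $P(c)=a(c)/2<1/2$ for every colour. Divide a circle of length $1$ into arcs of lengths $P(c)$, and let $T_2$ be the law of the colours of a uniform point and of its antipode.

For $m>m_0$, with the convention $w_{m+1}=w_1$, put
$$T_m(w)\;=\;\frac km\sum_{i=1}^m\bigl(a(w_i)-\ind_{w_i=w_{i+1}}\bigr)\,T_{m-1}(\widehat w_i).$$
This is rotation invariant, and vanishes on constant words since $T_{m-1}$ does. For any other word, the terms belonging to a cyclic run $c^j$ combine into a single term with coefficient $ja(c)-(j-1)=1-j/n_c$. Non-negativity and the required vanishing now follow as in the proof of (P1).

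Finally, let $v$ be a word of length $m-k\ge1$. In the sum for $T_m(z^kv)$, the letters and bonds inside $v$ contribute $T_{m-1}(z^kD_1(v))$. As in Lemma~\ref{LemD}(2), and by rotation invariance, the other $k$ letters and $k+1$ bonds contribute $(k\sigma-k-1)\,T_{m-1}(z^{k-1}v)=0$. By induction and \eqref{EqEig},
$$T_m(z^kv)\;=\;\frac km\,P(D_1(v))\;=\;\frac km\,\lambda_{m-k}\,P(v)\;=\;P(v).\qedhere$$
\end{proof}

\begin{question}
The proof of Proposition~\ref{PropTrace} applies to every shift of finite type without constant sequences, with $I$ the ideal generated by the forbidden words. For which further shifts is the resulting lower bound on $k$ attained? Is it attained for homomorphisms from $\mZ$ to an odd cycle of length at least five?
\end{question}

\end{document}
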